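\documentclass[11pt]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\PP}{{\bf P}}
\newcommand{\pk}{{{\bf P}^k}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\map}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{A short proof of Fl{\o}ystad's theorem on monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $\cO$ be the structure sheaf of projective space $\pk$ over a field $K$.
By a linear monad we mean a complex
\begin{equation} \label{monad}
\cO(-1)^a \map{\alpha} \cO^b \map{\beta} \cO(1)^c
\end{equation}
in which $\alpha$ is an injection and $\beta$ a surjection of sheaves. The rank
of $\alpha$ is allowed to drop at some points, and these form its degeneracy
locus. We give a short proof of the following result of Fl{\o}ystad \cite{Fl}.

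\begin{main}
Let $k \geq 1$, $a,b \geq 0$ and $c \geq 1$. A linear monad \eqref{monad}
exists precisely when one or both of these conditions are satisfied.
\begin{enumerate}
\item $b \geq 2c+k-1$ and $b \geq a+c$.
\item $b \geq a+c+k$.
\end{enumerate}
In that case the monad can be chosen so that $\alpha$ degenerates in the
expected codimension $b-a-c+1$.
\end{main}

As usual, the last sentence means that every component of the degeneracy locus
has this codimension. A note at the end determines when the locus is empty. The
hypothesis $c \geq 1$ is tacit in \cite{Fl}. For $c=0$ the only constraint is
$b \geq a$.

\medskip

The existence proof in \cite{Fl} starts from band matrices on a larger
projective space and estimates all their rank strata. It follows flattening
stratifications through a sequence of general sections, and then restricts to
a general linear subspace. Necessity is deduced from the Buchsbaum--Eisenbud
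theorem on annihilators of cokernels and the Cohen--Macaulay property of
determinantal rings. The later proofs known to us, written for quadrics
\cite{Co-MR} and for more general varieties \cite{Ma-MM-So}, follow the same
method.

We use none of these tools. For existence we write down a monad on $\pk$ itself,
with $b=a+c+k$ and with $\alpha$ nowhere degenerate. All other cases come from
it by dualizing and by adding or deleting coordinates of the middle term. No
general choice is made, so finite fields need no separate treatment. For
necessity we take one exterior power of $\alpha$ and apply the vanishing of
$H^i(\cO(-d))$ for $i<k$ and $d>0$. The ideas borrowed from earlier work are
identified in the notes after Lemmas \ref{construction} and \ref{vanishing}.

\medskip

Section 1 contains the construction and the computation of the codimension.
Section 2, which is independent of it, derives the inequalities.

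The field $K$ is arbitrary. Points and ranks are taken over an algebraic
closure $\bar K$.

\section{Existence}

We describe the two maps as operations on polynomials in a variable $t$. Let
$P_d$ be the space of polynomials of degree less than $d$, with its basis of
monomials. Call a polynomial \emph{even} if only even powers of $t$ occur in
it. To coordinates $x_0,\ldots,x_k$ on $\pk$ we attach
\[ x(t) = x_0 + x_1t + \cdots + x_kt^k. \]
The product $x(t)x(-t)$ is even in every characteristic: if
$x(t)=y(t^2)+tz(t^2)$, it equals $y(t^2)^2-t^2z(t^2)^2$.

Suppose $a \geq c \geq 0$ and put $n=a+c+k$. Choose $e \in \{0,1\}$ so that
$n-e$ is odd. Let $J$ be the set of the $c$ odd integers $j$ with
$n-2c \leq j < n$. Define
\[ P_a \map{A(x)} P_n \map{B(x)} \bar K^J \]
by
\begin{align*}
A(x)\,v &= \text{the remainder of } x(t)\,v(t^2)
            \text{ on division by } t^n-t^e, \\
B(x)\,f &= \text{the coefficients of } t^j,\ j \in J,
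            \text{ in } x(-t)\,f(t).
\end{align*}
Then $A$ and $B$ are matrices of linear forms in $x_0,\ldots,x_k$ with integer
coefficients. For example, $k=2$, $a=3$, $c=1$ gives $t^n-t^e=t^6-t$,
$J=\{5\}$ and
\[
A = \begin{pmatrix}
x_0 & 0 & 0 \\ x_1 & 0 & x_2 \\ x_2 & x_0 & 0 \\
0 & x_1 & 0 \\ 0 & x_2 & x_0 \\ 0 & 0 & x_1
\end{pmatrix}, \qquad
B = \begin{pmatrix} 0 & 0 & 0 & x_2 & -x_1 & x_0 \end{pmatrix}.
\]

\begin{lemma} \label{construction}
We have $BA=0$. At every point $x$ of $\pk$ the map $A(x)$ is injective and
$B(x)$ is surjective. If $c \geq 1$, at most $2c+k-1$ columns of $B$ are
non-zero.
\end{lemma}

\begin{proof}
Let $v \in P_a$ and $f=A(x)v$. Then $f=x(t)v(t^2)-(t^n-t^e)h$, where
$\deg h \leq k+2a-2-n=a-c-2$. Put $H=x(-t)h$, so that $\deg H \leq n-2c-2$ and
\begin{equation} \label{key}
x(-t)f = x(-t)x(t)v(t^2) + t^eH - t^nH.
\end{equation}
On the right, the first term is even, the second has degree less than $n-2c$,
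and the third is divisible by $t^n$. So none of them contains $t^j$ with
$j \in J$, and $B(x)f=0$.

Suppose $x \neq 0$ and $f=0$. By \eqref{key}, $t^eH-t^nH$ is even. Its two
terms have no monomial in common, so each of them is even. Since $n-e$ is odd,
this forces $H=0$. Now \eqref{key} reads $x(-t)x(t)v(t^2)=0$, and $v=0$.

Let $x_i$ be the first non-zero coordinate of $x$. For $j \in J$ we have
$j \geq n-2c \geq k \geq i$. Thus $t^{j-i}$ lies in $P_n$, and the lowest term
of $x(-t)t^{j-i}$ is $\pm x_it^j$. The corresponding $c$ columns of $B(x)$ form
a triangular matrix with non-zero diagonal, so $B(x)$ is surjective.

Finally, $B(x)f$ involves only the coefficients of $f$ in the degrees from
$\min J-k$ to $\max J$. There are $2c+k-1$ such degrees.
\end{proof}

\noindent {\sl Note.} In terms of $y$ and $z$, the evenness of $x(t)x(-t)$ is
the identity $yz=zy$. This is the commutation of band matrices on which
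\cite{Fl} is built, and which is credited there also to Ancona and Ottaviani.
What we add is the reduction modulo $t^n-t^e$. The dualization used below is
also taken from \cite{Fl}.

\medskip

The codimension is controlled by the standard dimension count for bilinear
maps.

\begin{lemma} \label{rows}
Let $A$ be a matrix of linear forms with $a \geq 1$ columns and of rank $a$ at
every point of $\pk$. Let $A'$ be obtained by deleting any $d$ rows. Then the
locus where $A'$ has rank less than $a$ has dimension less than $d$.
\end{lemma}

\begin{proof}
This locus is the projection of the closed set
\[ I = \{ (x,v) \in \pk \times \PP^{a-1} \mid A'(x)v=0 \}. \]
The deleted rows are bilinear forms in $(x,v)$, hence linear forms in the Segre
embedding. By hypothesis these $d$ forms have no common zero on $I$. But $d$
linear forms have a common zero on every projective variety of dimension at
least $d$. So $\dim I<d$.
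\end{proof}

\begin{proof}[Proof of existence in the Main Theorem]
Put $n=a+c+k$ and $r=b-a-c$.

Assume condition 2, that is, $b \geq n$. If $a \geq c$, Lemma
\ref{construction} gives a monad $\cO(-1)^a \to \cO^n \to \cO(1)^c$ whose maps
have maximal rank at every point. If $a<c$, we get such a monad by applying the
lemma with $a$ and $c$ interchanged and dualizing. Now add $\cO^{b-n}$ to the
middle term. The degeneracy locus is empty, as is expected since $r+1>k$.

Assume that condition 1 holds and condition 2 does not. Then
$2c+k-1 \leq b<n$, so $a \geq c$ and Lemma \ref{construction} applies. The
matrix $B$ has at least $n-b$ zero columns. Delete $n-b=k-r$ of them, together
with the corresponding rows of $A$. The result is a complex \eqref{monad} in
which $\beta$ is still surjective. By Lemma \ref{rows}, $\alpha$ degenerates in
codimension at least $r+1$. As $r \geq 0$, it is generically injective, and
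hence injective as a map of sheaves.

On the other hand, $\alpha$ takes values in the vector bundle $\ker\beta$ of
rank $a+r$. For any map from a bundle of rank $a$ to a bundle of rank $a+r$,
each component of the degeneracy locus has codimension at most $r+1$
\cite[Theorem 14.4(b)]{Fu}. So each component has codimension exactly $r+1$.
\end{proof}

\section{Necessity of conditions}

The inequalities come from the following vanishing.

\begin{lemma} \label{vanishing}
Let $\cF$ be a vector bundle on $\pk$ with an exact sequence
\[ 0 \lra \cO(-1)^c \lra \cO^b \lra \cF \lra 0, \qquad c \geq 0. \]
Then $H^i((\wedge^q\cF)(-d))=0$ for all $d>0$ and all $i,q \geq 0$ with
$i+q<k$.
\end{lemma}

\begin{proof}
We use induction on $c+q$. If $c=0$ or $q=0$, then $\wedge^q\cF$ is a trivial
bundle and the claim is that $H^i(\cO(-d))=0$ for $i<k$. Otherwise let
$\cG=\cO^b/\cO(-1)^{c-1}$. This is a vector bundle, being an extension of $\cF$
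by $\cO(-1)$, and we have the usual exact sequence
\[ 0 \lra (\wedge^{q-1}\cF)(-1) \lra \wedge^q\cG \lra \wedge^q\cF \lra 0. \]
It gives an exact sequence
\[ H^i((\wedge^q\cG)(-d)) \lra H^i((\wedge^q\cF)(-d)) \lra
   H^{i+1}((\wedge^{q-1}\cF)(-d-1)), \]
whose outer terms vanish by induction.
\end{proof}

\noindent {\sl Note.} Vanishing statements of this kind are a standard way of
proving stability, see \cite{Bo-Sp} and \cite{Ja-MR}. Exterior powers have also
been used to bound the rank of monads with locally free cohomology, see
\cite{MK-Pe-Ra} and \cite{Mal}. The cohomology of \eqref{monad} need not be
locally free, so we apply the vanishing to the dual of $\ker\beta$, which always
is.

\begin{proof}[Proof of necessity in the Main Theorem]
Given a monad \eqref{monad}, let $\cE=\ker\beta$. This is a vector bundle of
rank $b-c$ with determinant $\cO(-c)$, and Lemma \ref{vanishing} applies to
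$\cE^\vee$. Since $\cO(-1)^a$ injects into $\cE$, we have $b \geq a+c$.

Put
\[ p=\max(0,\,b-c-k+1), \qquad q=b-c-p, \]
so that $0 \leq q<k$. Suppose that condition 2 fails. Then $p \leq a$, and we
may restrict $\alpha$ to $p$ of the summands. The $p$-th exterior power of this
restriction is a non-zero map
\[ \cO(-p) \lra \wedge^p\cE \cong (\wedge^q\cE^\vee)(-c). \]
Thus $(\wedge^q\cE^\vee)(p-c)$ has a non-zero section, and Lemma
\ref{vanishing} gives $p \geq c$. As $c \geq 1$, this means that
$b-c-k+1 \geq c$. Hence condition 1 holds.
\end{proof}

\noindent {\sl Note.} Although it is not needed above, we can say when a
degeneracy locus $Z$ of the expected codimension is empty. It is empty under
condition 2, so suppose $b \leq a+c+k-1$. Then condition 1 holds and
$a \geq c$. If $Z$ is empty, the dual of \eqref{monad} is also a monad, so
$b \geq 2a+k-1$. This forces $a=c$ and $b=2c+k-1$. For these values $Z$ is
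finite, and by the Thom--Porteous formula \cite[Theorem 14.4]{Fu} it is the
support of an effective cycle whose degree is the coefficient of $h^k$ in
$(1-h^2)^{-c}$. That coefficient vanishes exactly when $k$ is odd. So outside
condition 2, $Z$ is non-empty unless $k$ is odd, $a=c$ and $b=2c+k-1$. In this
last case, that of instanton bundles, $Z$ is necessarily empty.

\begin{thebibliography}{MK-Pe-Ra}

\bibitem[Bo-Sp]{Bo-Sp} G. Bohnhorst and H. Spindler,
\emph{The stability of certain vector bundles on $\PP^n$}, in: Complex
Algebraic Varieties, Lecture Notes in Math. 1507, Springer, 1992.

\bibitem[Co-MR]{Co-MR} L. Costa and R. M. Mir\'o-Roig,
\emph{Monads and instanton bundles on smooth hyperquadrics},
Math. Nachr. 282 (2009).

\bibitem[Fl]{Fl} G. Fl{\o}ystad, \emph{Monads on projective spaces},
Comm. Algebra 28 (2000); arXiv:math/9806147.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

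\bibitem[Ja-MR]{Ja-MR} M. Jardim and R. M. Mir\'o-Roig,
\emph{On the semistability of instanton sheaves over certain projective
varieties}, Comm. Algebra 36 (2008); arXiv:math/0603246.

\bibitem[Mal]{Mal} F. Malaspina, \emph{Monads and vector bundles on quadrics},
arXiv:math/0612512.

\bibitem[Ma-MM-So]{Ma-MM-So} S. Marchesi, P. Macias Marques and H. Soares,
\emph{Monads on projective varieties}, Pacific J. Math. 296 (2018);
arXiv:1801.00151.

\bibitem[MK-Pe-Ra]{MK-Pe-Ra} N. Mohan Kumar, C. Peterson and A. P. Rao,
\emph{Monads on projective spaces}, Manuscripta Math. 112 (2003).

\end{thebibliography}

\end{document}
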